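\documentclass[a4paper]{article}

\usepackage[centertags]{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Teo}{Theorem}
\newtheorem{Cor}[Teo]{Corollary}
\newtheorem{Pro}[Teo]{Proposition}
\newtheorem{Lem}[Teo]{Lemma}
\newtheorem{Con}[Teo]{Conjecture}
\theoremstyle{remark}
\newtheorem{Rem}[Teo]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\Lin}{\mathcal{L}}
\newcommand{\Rg}{R^{\mathrm{gen}}}

\begin{document}

\title{On Waring's problem for polynomial rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
R. Fr\"oberg, G. Ottaviani and B. Shapiro asked in 2012 how many $k$-th powers
of forms of degree $d$ are needed to write a complex form of degree $kd$ in
$n+1$ variables, and showed that $k^n$ are enough for a general form. We prove
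that $k^n$ are enough for every form, except possibly when $n=k=2$. The bound is
attained for all large $d$.

We also prove that, as $k\to\infty$, the maximal number of summands needed is
asymptotic to
$$\binom{kd+n}{n}\Big/\binom{d+n}{n},$$
uniformly in $d\ge2$. For binary forms Shapiro conjectured that this number is
always $k$. It follows that the conjectured upper bound always holds, that
equality holds for $d\ge k-1$, and that equality fails for each $d\ge2$ once $k$
is large.
\end{abstract}

\section{Introduction}

Let $S_d$ be the space of complex forms of degree $d\ge1$ in the variables
$x_0,\dots,x_n$, where $n\ge1$, and let $k\ge2$ be an integer. The
\emph{$k$-rank} of a form $F\in S_{kd}$ is the least number $N$ of summands in a
decomposition
$$F=g_1^k+\dots+g_N^k,\qquad g_i\in S_d.$$
We write $R(n,k,d)$ for the largest $k$-rank that occurs in $S_{kd}$, and
$\Rg(n,k,d)$ for the $k$-rank of a general form. Counting parameters gives
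\begin{equation}\label{count}
R(n,k,d)\ge\Rg(n,k,d)\ge\frac{\dim S_{kd}}{\dim S_d}
=\prod_{i=1}^n\frac{kd+i}{d+i}>k^n\left(1-\frac{n(n+1)}{2d}\right).
\end{equation}

The case $d=1$ is the classical Waring problem for forms. The problem of finding
$R$ and $\Rg$ for arbitrary $d$ was posed by Fr\"oberg, Ottaviani and Shapiro in
\cite{FOS12}. They proved that $\Rg(n,k,d)\le k^n$, which by \eqref{count} is an
equality for large $d$. Much less is known about special forms. Monomials were
treated by E. Carlini and A. Oneto \cite{CO15}. For arbitrary forms, the best
bound we are aware of comes from a general inequality of G. Blekherman and Z.
Teitler \cite{BT15}, and reads $R\le2\Rg\le2k^n$. For binary forms there is a
precise prediction, stated in the paper \cite{LORS19} of S. Lundqvist, Oneto, B.
Reznick and Shapiro (see also \cite{FLOS18}):

\begin{Con}[Shapiro]\label{shapiro}
For all $k\ge2$ and $d\ge1$,
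$$R(1,k,d)=k.$$
\end{Con}

This is elementary for $k=2$ and goes back to Sylvester for $d=1$. The case
$k=3$, $d=2$ is proved in \cite{LORS19}.

Our main result removes the genericity hypothesis from the theorem of
\cite{FOS12}:

\begin{Teo}\label{main}
Suppose that $(n,k)\ne(2,2)$. Then every form of degree $kd$ in $n+1$ variables
is a sum of $k^n$ $k$-th powers of forms of degree $d$.
\end{Teo}

In the excluded case we prove only that six squares suffice, and we do not know
whether four do. Combined with \eqref{count}, the theorem determines the maximal
$k$-rank in all large degrees.

\begin{Cor}
If $(n,k)\ne(2,2)$ and $d\ge\binom{n+1}{2}k^n$, then
$$R(n,k,d)=\Rg(n,k,d)=k^n.$$
\end{Cor}
\begin{proof}
The right hand side of \eqref{count} is at least $k^n-1$.
\end{proof}

The case $k=2$ is a counterpart, for complex forms and without denominators, of
Pfister's bound for sums of squares of real rational functions:

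\begin{Cor}
If $n\ne2$, every complex form of even degree in $n+1$ variables is a sum of
$2^n$ squares of forms.
\end{Cor}

For binary forms we get the upper bound in Conjecture \ref{shapiro}, and the
whole conjecture in all but finitely many degrees for each $k$:

\begin{Cor}\label{binary}
For all $k$ and $d$ one has $R(1,k,d)\le k$, with equality if $d\ge k-1$.
\end{Cor}
\begin{proof}
If $d\ge k-1$, then $(kd+1)/(d+1)>k-1$.
\end{proof}

When $d$ is small compared with $k$, the parameter count is smaller than $k^n$,
and one has to decide which of the two describes the maximal rank. In section
\ref{large} we show that asymptotically it is the parameter count.

\begin{Teo}\label{asymptotic}
For every $\epsilon>0$ there is an integer $k_0=k_0(n,\epsilon)$ such that, for
all $k\ge k_0$ and all $d\ge2$,
$$R(n,k,d)\le(1+\epsilon)\,\frac{\dim S_{kd}}{\dim S_d}.$$
\end{Teo}

The hypothesis $d\ge2$ cannot be dropped. For $d=1$, the ratio of the maximal
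rank to the parameter count tends to $2$ for binary forms, and to $3/2$ for
ternary forms by a result of A. De Paris \cite{DeP16}. Theorem \ref{asymptotic}
contains the asymptotic version, for $k\to\infty$, of Ottaviani's conjecture
that for $k\ge3$ the generic rank is the parameter count rounded up (see
\cite{LORS19}). It also shows that the equality in Corollary \ref{binary} needs
some restriction on $d$:

\begin{Cor}
For every $d\ge2$,
$$\lim_{k\to\infty}\frac{R(1,k,d)}{k}=\frac{d}{d+1}.$$
In particular, the equality in Conjecture \ref{shapiro} fails for all large $k$.
\end{Cor}

All the proofs use the fact that the $k$-rank is invariant under rescaling. If
the map $(g_i)\mapsto\sum g_i^k$ is a submersion at some decomposition of a form
$F_0$, then the same number of summands works for every form that can be
rescaled into a neighborhood of $F_0$. For $n\ge2$ we take $F_0=0$. As in
\cite{FOS12}, the summands are the conjugates of one form under the group
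$\mu_k^n$, where $\mu_k$ denotes the $k$-th roots of unity. That form is a power
of a linear form in \cite{FOS12}. Here it must satisfy many nonlinear equations,
and we find it by a degeneration of the kind used in O. Viro's patchworking
\cite{Vir84}.

For $n=1$ we let the roots of the given form collide by a homothety, so that
$F_0$ is a monomial; collisions of this type are used for fat points in
\cite{Eva97} and \cite{Roe04}. The monomial is then decomposed with the help of
Riemann's existence theorem, following the method of W. W. Stothers \cite{Sto81}
and U. Zannier \cite{Zan95} for producing extremal polynomial identities.

\section{Vanishing sums of conjugate powers}
\label{conjugates}

We call a decomposition $F=\sum g_i^k$ \emph{regular} if
$$\sum g_i^{k-1}S_d=S_{kd},$$
that is, if the map $(g_i)\mapsto\sum g_i^k$ has surjective differential at the
given point. Nonzero constants in front of the powers $g_i^k$ can be absorbed in
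the $g_i$, so we allow them freely.

\begin{Rem}\label{open}
If $F$ has a regular decomposition with $N$ summands, then all forms in a
Euclidean neighborhood of $F$ have $k$-rank at most $N$. The $k$-rank is
unchanged by linear changes of coordinates and by nonzero scalar factors. In
particular, if $0$ has a regular decomposition with $N$ summands, then
$R(n,k,d)\le N$.
\end{Rem}

\begin{Rem}\label{stable}
We use the implicit function theorem in the following form. Suppose that
holomorphic maps $\varphi_t$ between finite dimensional vector spaces converge
locally uniformly to $\varphi$, and that $d\varphi$ is surjective at $p$. Then,
for $t$ close to its limit, there are points $p_t\to p$ such that
$\varphi_t(p_t)=\varphi(p)$ and $d\varphi_t$ is surjective at $p_t$.
\end{Rem}

In the rest of this section $n\ge2$. By Remark \ref{open}, this case of Theorem
\ref{main} is a consequence of the following statement.

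\begin{Pro}\label{zero}
If $n\ge2$ and $(n,k)\ne(2,2)$, then $0\in S_{kd}$ has a regular decomposition
with $k^n$ summands. If $n=k=2$, then some form in $S_{2d}$ that does not involve
$x_2$ has a regular decomposition with four summands.
\end{Pro}

Before proving it we fix some notation. A monomial
$x_0^{\alpha_0}\cdots x_n^{\alpha_n}$ of degree $m$ is determined by the partial
sums $a_i=\alpha_1+\dots+\alpha_i$, which range over
$$\Delta_m=\{a\in\Z^n\mid 0\le a_1\le\dots\le a_n\le m\}.$$
We denote this monomial by $[a]$, the degree being understood, so that
$[a][a']=[a+a']$. The group $\mu_k^n$ acts on the polynomial ring by
$\zeta\cdot[a]=\zeta^a[a]$. For $\psi\in\{0,\dots,k-1\}^n$, let
$V_\psi\subset S_{kd}$ be the span of the monomials $[e]$ with
$e\equiv\psi\pmod k$, and let $\pi_\psi$ be the projection onto $V_\psi$. Thus
\begin{equation}\label{projection}
k^n\,\pi_\psi(F)=\sum_{\zeta\in\mu_k^n}\zeta^{-\psi}\,(\zeta\cdot F).
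\end{equation}

Put $r=\min(n,3)$. Let $\Lin$ be the set of linear functions on $\Z^n$
consisting of the $a_i$, and of the $a_j-a_i$ with $i<j$ and $(i,j)\ne(1,r)$.
Define
$$w(a)=\sum_{\ell\in\Lin}\ell(a)^2,\qquad
g_{c,t}=\sum_{a\in\Delta_d}c_a\,t^{w(a)}[a]\in S_d,$$
where $c=(c_a)\in\C^{\Delta_d}$ and $t\in\C$. We need the terms of lowest order
in $t$ of the coefficients of $g_{c,t}^k$.

Let $e\in\Delta_{kd}$, and write $e=kb+\psi$ with $b\in\Z^n$ and
$0\le\psi_i<k$. Consider the sequences $a^{(1)},\dots,a^{(k)}\in\Z^n$ with sum
$e$. For a given $\ell$, the sum $\sum_s\ell(a^{(s)})^2$ is as small as possible
exactly when the integers $\ell(a^{(s)})$ differ from each other by at most one.
For the functions $a_i$, this means that
$$a^{(s)}=b+\bigl(1_{A_1}(s),\dots,1_{A_n}(s)\bigr)$$
for some subsets $A_i\subset\{1,\dots,k\}$ with $|A_i|=\psi_i$. For $a_j-a_i$, it
then means that $A_i$ and $A_j$ are \emph{nested}, i.e., that one of them
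contains the other. All these conditions can be met at once. So the sequences
that minimize $\sum_s w(a^{(s)})$ correspond to the families $(A_1,\dots,A_n)$
such that
\begin{equation}\label{family}
|A_i|=\psi_i,\quad\text{and $A_i$, $A_j$ are nested whenever $\{i,j\}\ne\{1,r\}$.}
\end{equation}
Let $W(e)$ be the minimal value.

In a minimizing sequence, each $\ell(a^{(s)})$ with $\ell\in\Lin$ is the floor or
the ceiling of $\ell(e)/k$. If $n\ge3$, all the inequalities defining $\Delta_d$
are given by functions in $\Lin$, and so all the $a^{(s)}$ lie in $\Delta_d$. If
$n=2$, the inequality $a_1\le a_2$ has to be checked separately. It is automatic
if $b_1<b_2$, and it amounts to $A_1\subset A_2$ if $b_1=b_2$. We call $e$
\emph{diagonal} if $n=2$ and $b_1=b_2$; note that then $\psi_1\le\psi_2$. It
follows that the coefficient of $[e]$ in $g_{c,t}^k$ is $t^{W(e)}P_e(c,t)$, where
$P_e(c,t)$ is a polynomial with
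$$P_e(c):=P_e(c,0)=\sum_{(A_1,\dots,A_n)}\ \prod_{s=1}^k c_{a^{(s)}}.$$
The sum is over the families \eqref{family}, subject also to $A_1\subset A_2$ if
$e$ is diagonal.

We evaluate these polynomials at the points $c(\lambda)$ with coordinates
$c_a=\lambda^{a_1a_r}$. If $e$ is not diagonal, then
\begin{equation}\label{value}
P_e(c(\lambda))=\lambda^{\nu(e)}K_\psi(\lambda),\qquad
K_\psi(\lambda)=\sum_{(A_1,\dots,A_n)}\lambda^{|A_1\cap A_r|},
\end{equation}
where $\nu(e)=kb_1b_r+b_1\psi_r+b_r\psi_1$ and the sum is over all the families
\eqref{family}.

\begin{Lem}\label{simple}
The polynomial $K_\psi$ has no multiple root in $\C\setminus\{0,1\}$.
\end{Lem}
\begin{proof}
The sets $A_i$ with $i\ne1,r$ form a chain, which cuts $\{1,\dots,k\}$ into
successive blocks. By symmetry all such chains contribute equally to $K_\psi$, so
we fix one. A proper subset of $\{1,\dots,k\}$ is nested with every member of the
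chain exactly when it is the union of some initial blocks and a proper, possibly
empty, part of the next block. Its cardinality determines that block and the size
of that part.

If the blocks determined in this way by $A_1$ and $A_r$ are different, then $A_1$
and $A_r$ are nested, and $K_\psi$ is a monomial. Otherwise, let $m$ be the size
of the common block, and let $p$, $q$ be the sizes of the two parts. Then
$K_\psi$ is a monomial times the nonzero polynomial
$$K(\lambda)=\sum_j\kappa_j\lambda^j,\qquad
\kappa_j=\binom pj\binom{m-p}{q-j}.$$
The relation $(j+1)(j+1+m-p-q)\kappa_{j+1}=(j-p)(j-q)\kappa_j$ says that $K$
satisfies the hypergeometric equation
$$\theta(\theta+m-p-q)K=\lambda(\theta-p)(\theta-q)K,\qquad
\theta=\lambda\frac{d}{d\lambda}.$$
This equation is linear of second order, with leading coefficient
$\lambda^2(1-\lambda)$. Hence a nonzero solution cannot have a multiple zero
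outside $\{0,1\}$.
\end{proof}

\begin{Lem}\label{independent}
Let $\lambda\in\C\setminus\{0,1\}$. For every $\psi$, the differentials at
$c(\lambda)$ of the polynomials $P_e(c)$, with $e\in\Delta_{kd}$ and
$e\equiv\psi\pmod k$, are linearly independent.
\end{Lem}
\begin{proof}
By the \emph{support} of $e$ we mean the set of those $a\in\Delta_d$ for which
$\partial P_e/\partial c_a$ does not vanish at $c(\lambda)$. Given a family
\eqref{family} and $v\in\{0,1\}^n$, let $n_v$ be the number of $s$ with
$(1_{A_1}(s),\dots,1_{A_n}(s))=v$. Put
$$K_v=\sum_{(A_1,\dots,A_n)}n_v\,\lambda^{|A_1\cap A_r|},\qquad
\Sigma=\{v\in\{0,1\}^n\mid K_v\ne0\}.$$
If $e=kb+\psi$ is not diagonal, then the value of
$c_{b+v}\,\partial P_e/\partial c_{b+v}$ at $c(\lambda)$ is
$\lambda^{\nu(e)}K_v$. So the support of $e$ is $b+\Sigma$, where $\Sigma$ does
not depend on $b$. Moreover
$$\sum_vK_v=kK_\psi(\lambda),\qquad
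\sum_{v_1=v_r=1}K_v=\lambda K_\psi'(\lambda),$$
and therefore $\Sigma\ne\emptyset$ by Lemma \ref{simple}. If $n\ge3$, the
lexicographically smallest elements of the supports are thus all different, and
the differentials are independent.

Let now $n=2$. For diagonal $e$, the polynomial $P_e(c)$ is a positive multiple
of
$$c_b^{\,k-\psi_2}\;c_{b+(0,1)}^{\,\psi_2-\psi_1}\;c_{b+(1,1)}^{\,\psi_1},$$
so the smallest element of the support is $b$. If $(0,0)\in\Sigma$, the same is
true for every $e$, and we conclude as before. Otherwise, the identities
$$K_{(0,0)}+K_{(0,1)}=(k-\psi_1)K_\psi(\lambda),\qquad
K_{(0,1)}=\psi_2K_\psi(\lambda)-\lambda K_\psi'(\lambda)$$
and Lemma \ref{simple} show that $(0,1)\in\Sigma$. Suppose that a linear relation
among the differentials involves some nondiagonal $e$, and choose one for which
$b_2-b_1$ is largest. Then $b+(0,1)$ lies in the support of this $e$, and of no
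other $e$ involved in the relation, which is impossible. So a relation can
involve only diagonal $e$, and their differentials are independent.
\end{proof}

\begin{proof}[Proof of Proposition \ref{zero}]
Let $\chi$ be the class with $\chi_1=k-1$, $\chi_r=1$ and all other entries zero.
In a family \eqref{family} for $\chi$, the set $A_1$ misses one element and $A_r$
is a singleton. Hence
$$K_\chi(\lambda)=k\bigl(1+(k-1)\lambda\bigr).$$
Fix $\lambda=-1/(k-1)$. By \eqref{value}, $P_e(c(\lambda))=0$ for every
nondiagonal $e\equiv\chi$. By Lemma \ref{independent} and Remark \ref{stable},
for small $t$ there is a point $c_t$, tending to $c(\lambda)$, such that
$P_e(c_t,t)=0$ for all these $e$. By continuity, the independence in Lemma
\ref{independent} persists for the polynomials $P_e(\,\cdot\,,t)$ at $c_t$, in
each of the finitely many classes $\psi$.

Take $t\ne0$ small and put $g=g_{c_t,t}$. The map $c\mapsto g_{c,t}$ is a linear
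isomorphism onto $S_d$, so the independence just noted means that
\begin{equation}\label{onto}
\pi_\psi(g^{k-1}S_d)=V_\psi\quad\text{for every }\psi.
\end{equation}
Now consider the decomposition with $k^n$ summands given by \eqref{projection},
$$k^n\,\pi_\chi(g^k)=\sum_{\zeta\in\mu_k^n}\zeta^{-\chi}\,(\zeta\cdot g)^k.$$
The space $\sum_\zeta(\zeta\cdot g)^{k-1}S_d$ is stable under $\mu_k^n$, hence
under all the $\pi_\psi$. By \eqref{onto} it is the whole of $S_{kd}$, so the
decomposition is regular.

By the choice of $c_t$, the form $\pi_\chi(g^k)$ contains only monomials $[e]$
with $e$ diagonal. There are no such monomials if $n\ge3$. There are none either
if $n=2$ and $k\ge3$, because then $\chi_1>\chi_2$. Finally, if $n=k=2$, a
diagonal $e\equiv\chi$ has $e_1=e_2$, so $[e]$ does not involve $x_2$.
\end{proof}

\begin{Rem}\label{six}
A binary form of degree $2d$ is a product of two forms of degree $d$, hence a sum
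of two squares. Together with Proposition \ref{zero} this gives $R(2,2,d)\le6$.
Indeed, let $B(x_0,x_1)$ be the form provided by the proposition. After
subtracting two squares from a given ternary form $F$, we may assume that
$F(x_0,x_1,0)=B$. Then $F(x_0,x_1,tx_2)\to B$ as $t\to0$, so $F$ is a sum of four
squares by Remark \ref{open}.
\end{Rem}

\section{Collisions of summands and of roots}
\label{collisions}

In this section $n=1$, and the variables are called $x$, $y$. The case $k=2$ was
disposed of in Remark \ref{six}, so we assume $k\ge3$. The role of Proposition
\ref{zero} is played by the following one.

\begin{Pro}\label{monomial}
If $1\le a\le k-1$, then $x^ay^{kd-a}$ has a regular decomposition with $k$
summands.
\end{Pro}

It is the combination of two lemmas. In the first, $k-1$ of the summands collide.

\begin{Lem}\label{cluster}
Let $g,v\in S_d$ and $B\in S_{(k-2)d}$ be nonzero forms, with $v$ coprime to
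$gB$. Then $g^k+v^2B$ has a regular decomposition with $k$ summands.
\end{Lem}
\begin{proof}
Put $m=k-2$. For $V=(v_0,\dots,v_m)\in S_d^{m+1}$ write $V(t)=\sum v_jt^j$, and
let $\Psi(V)$ be the coefficient of $t^m$ in $V(t)^k$. As $t\to0$, the maps
$$\Psi_t(V)=\frac{1}{(m+1)\,t^m}\sum_{\omega\in\mu_{m+1}}
\omega^{-m}\,V(\omega t)^k$$
converge locally uniformly to $\Psi$. For $t\ne0$, the form $\Psi_t(V)$ is a sum
of $k-1$ $k$-th powers, and $V\mapsto(V(\omega t))_\omega$ is a linear
isomorphism. By Remark \ref{stable}, it is therefore enough to find $V$ such that
$\Psi(V)=v^2B$ and the map $(g,V)\mapsto g^k+\Psi(V)$ has surjective differential
at $(g,V)$.

Choose coordinates so that $y$ does not divide $v$, and let
$A=\C[x]/(v(x,1))$. For every $e\ge d$, reduction modulo $v$ maps $S_e$ onto $A$
with kernel $vS_{e-d}$. A form is coprime to $v$ exactly when it maps to a unit,
and the units of the finite $\C$-algebra $A$ have roots of every order.

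Take $v_0=v$. Expanding $V(t)^k$ in powers of $v$ we find
$$\Psi(V)=v^2\sum_{j=1}^m v^{j-1}P_j,$$
where $P_j$ is $\binom{k}{m+1-j}$ times the coefficient of $t^m$ in
$(v_1t+\dots+v_mt^m)^{m+1-j}$. Thus $P_1=\binom km v_1^m$ and $P_m=kv_m$. For
$j\ge2$, the form $P_j$ is a nonzero constant times $v_1^{m-j}v_j$, plus a
polynomial in $v_1,\dots,v_{j-1}$. We can therefore choose $v_1,\dots,v_{m-1}$
successively so that
$$B\equiv\sum_{i=1}^j v^{i-1}P_i\pmod{v^j},\qquad j=1,\dots,m-1.$$
The first step extracts an $m$-th root of a unit of $A$, and the other steps are
linear. Then we choose $v_m$ so that $B=\sum_{i=1}^m v^{i-1}P_i$. In all cases,
including $m=1$, the form $v_1$ is coprime to $v$.

The image of $d\Psi$ at $V$ is $\sum_{j=0}^mQ_jS_d$, where $Q_j$ is the
coefficient of $t^j$ in $V(t)^{k-1}$. We have $Q_0=v^{k-1}$ and
$$Q_j\equiv\binom{k-1}{j}v^{k-1-j}v_1^j\pmod{v^{k-j}}.$$
Since $v_1^jS_d$ maps onto $A$, induction on $j$ gives
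$\sum_{i\le j}Q_iS_d=v^{k-1-j}S_{(j+1)d}$. So the image of $d\Psi$ is
$vS_{(k-1)d}$. As $g^{k-1}S_d$ also maps onto $A$, these two spaces together span
$S_{kd}$.
\end{proof}

The second lemma is an instance of the Hurwitz existence problem for Laurent
polynomials, which was solved in general by F. Pakovich \cite{Pak09}. The case we
need has a short direct proof.

\begin{Lem}\label{belyi}
If $1\le a\le k-1$, there are forms $g$, $v$, $B$ as in Lemma \ref{cluster} such
that
$$x^ay^{kd-a}=g^k+v^2B.$$
\end{Lem}
\begin{proof}
We first construct permutations $\sigma$, $\tau$ of $kd$ letters, generating a
transitive group, such that $\sigma$ is a product of $d$ disjoint $k$-cycles,
$\tau$ is a product of $d$ disjoint transpositions, and $\sigma\tau$ has exactly
two cycles, the first of length $a$ and the second of length $kd-a$. In the
product, $\tau$ acts first.

Suppose that we have such a pair, and that the second cycle of $\sigma\tau$
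contains a letter $z$ fixed by $\tau$. Add $k$ new letters, permuted cyclically
by $\sigma$, and add to $\tau$ the transposition of $z$ with one of them. This
merges the new letters into the second cycle of $\sigma\tau$. The result is a
pair for $d+1$ whose second cycle again contains a letter fixed by $\tau$. So it
remains to start the induction.

For $d=1$ take $\sigma=(1\,\dots\,k)$ and $\tau=(a\ \,k)$, so that
$$\sigma\tau=(1\,\dots\,a)\,(a+1\,\dots\,k).$$
If $a\le k-2$, the letter $k-1$ can serve as $z$. If $a=k-1$, this pair covers
only $d=1$, and for $d=2$ we take
$$\sigma=(1\,\dots\,k)\,(1'\,\dots\,k'),\qquad\tau=(k-2\ \ k')\,(1'\ \ k).$$
Then
$$\sigma\tau=(1\,\dots\,k-2\ \ 1')\,(k-1\ \ k\ \ 2'\,\dots\,k'),$$
and again $k-1$ can serve as $z$.

By Riemann's existence theorem there is a connected covering $f:C\to\P^1$ of
degree $kd$, branched only over $0$, $1$, $\infty$, with local monodromies
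$\sigma$, $\tau$, $(\sigma\tau)^{-1}$. The Euler characteristic of $C$ is
$d+(kd-d)+2-kd=2$, so $C\cong\P^1$. In suitable coordinates on $C$,
$$f=\frac{g^k}{x^ay^{kd-a}},\qquad 1-f=\frac{v^2B}{x^ay^{kd-a}},$$
where $g$ vanishes at the $d$ points over $0$, $v$ at the $d$ ramified points
over $1$, and $B$ at the unramified points over $1$. These three sets are
disjoint.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for $n=1$]
Let $F\in S_{kd}$ be nonzero. If $F=H^kF_1$ with $H$ nonconstant, then every
decomposition of $F_1$ gives one of $F$ with the same number of summands. By
induction on $d$ we may thus assume that all roots of $F$ have multiplicity less
than $k$. Choose coordinates such that $F=x^aG$, with $1\le a\le k-1$ and
$G(0,1)=1$. Then
$$\lim_{t\to0}t^{-a}F(tx,y)=x^ay^{kd-a},$$
and $F$ has $k$-rank at most $k$ by Proposition \ref{monomial} and Remark
\ref{open}.
\end{proof}

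\section{Large exponents}
\label{large}

Fix $n\ge1$ and $d\ge2$. Let $\Pol$ be the space of polynomials of degree at most
$d$ in $u=(u_1,\dots,u_n)$, put $M=\dim\Pol=\dim S_d$, and write
$$T_E=\{a\in\Z_{\ge0}^n\mid |a|\le E\},\qquad |a|=a_1+\dots+a_n.$$
Since $(1+p/k)^k$ tends to $e^p$, we begin with a version of the problem for
exponentials.

We use the following case of the theorem of J. Alexander and A. Hirschowitz
\cite[Corollary 1.2]{AH00}, which is trivial for $n=1$: if $\delta$ is large
enough in terms of $n$ and $d$, and $s_0M\ge\binom{\delta+n}{n}$, then no nonzero
polynomial of degree at most $\delta$ has multiplicity at least $d+1$ at $s_0$
general points of $\C^n$.

\begin{Lem}\label{exponential}
For every $\epsilon>0$ there are an integer $E\ge1$ and polynomials
$p_1,\dots,p_s\in\Pol$, with $s\le(1+\epsilon)E^n/(n!\,M)$, such that
$\sum_l e^{p_l}$ vanishes on $T_E$ and the restriction map
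$\sum_l e^{p_l}\Pol\to\C^{T_E}$ is surjective.
\end{Lem}
\begin{proof}
Take $\delta$ large and $s_0=\lceil|T_\delta|/M\rceil\ge2$. A polynomial
$\sum f_az^a$ has multiplicity at least $d+1$ at a point $z\in(\C^*)^n$ if and
only if $\sum f_aq(a)z^a=0$ for all $q\in\Pol$. So, for general points
$z_1,\dots,z_{s_0}\in(\C^*)^n$,
\begin{equation}\label{span}
\text{the functions }a\mapsto q(a)z_l^a\quad(q\in\Pol,\ 1\le l\le s_0)
\quad\text{span }\C^{T_\delta}.
\end{equation}
Torsion points are Zariski dense in a torus, so we may take
$z_{l,j}=\eta^{2w_{lj}}$ for a root of unity $\eta$ and integers $w_{lj}\ge0$.
Consequently there is a nonzero polynomial $\Theta$ such that \eqref{span} holds
for the points
$$z_l(y)=\bigl(y_1^{2w_{l1}},\dots,y_n^{2w_{ln}}\bigr)$$
whenever $\Theta(y)\ne0$.

Choose nonzero numbers $\kappa_1,\dots,\kappa_{s_0}$ with sum zero. For a large
integer $m$ put $E=m\delta$, and consider the $s_0m^n$ functions
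$$f_{l,\zeta}(b)=\kappa_l\,\zeta^b\exp\Bigl(\frac{2\pi i}{m^2}
\sum_{j=1}^n w_{lj}b_j^2\Bigr),\qquad1\le l\le s_0,\quad\zeta\in\mu_m^n,$$
of $b\in\Z^n$. Each of them has the form $e^p$ with $p\in\Pol$; this is where we
use $d\ge2$. Their sum is zero. Indeed, the sum over $\zeta$ vanishes unless
$b\in m\Z^n$, and for such $b$ we have $f_{l,\zeta}(b)=\kappa_l$.

Let $U\subset\C^{T_E}$ be the image of $\sum f_{l,\zeta}\Pol$. It is stable under
multiplication by the characters $\zeta^b$, so it is the direct sum of its
restrictions to the residue classes modulo $m$. Such a class is contained in
$c+mT_\delta$ for some $c$ with $0\le c_j<m$. As a function of $a$,
$f_{l,\zeta}(c+ma)$ is a nonzero constant times $z_l(y)^a$, where
$y_j=\exp(2\pi ic_j/m)$. So $U$ contains all functions supported on this class,
unless $\Theta(y)=0$. Since $\Theta$ vanishes at $O(m^{n-1})$ points of
$\mu_m^n$, the codimension of $U$ is $O(m^{n-1})$.

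The characters $b\mapsto z^b$, with $z\in(\C^*)^n$, span $\C^{T_E}$. Adding
$O(m^{n-1})$ pairs of functions $z^b$, $-z^b$ therefore gives surjectivity, and
keeps the sum equal to zero. In total we have $s=s_0m^n+O(m^{n-1})$ functions. As
$m\to\infty$, the quotient $s\,n!\,M/E^n$ tends to $s_0\,n!\,M/\delta^n$, which is
less than $1+\epsilon$ if $\delta$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{asymptotic}]
If $d$ is large in terms of $n$ and $\epsilon$, the claim holds for all $k\ge3$,
by Theorem \ref{main} and \eqref{count}. So it is enough to treat each
$d\ge2$ separately. Take $E$ and $p=(p_1,\dots,p_s)$ as in Lemma
\ref{exponential}. We shall prove that
\begin{equation}\label{goal}
R(n,k,d)\le s\,(kd/E)^n+o(k^n)\qquad\text{as }k\to\infty.
\end{equation}
This suffices, because $(kd)^n/n!\le\dim S_{kd}$ and $\epsilon$ is arbitrary.

Put $D=kd$ and $L=x_0+\dots+x_n$. To a polynomial $f(u)$ of degree at most $e$ we
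attach the form
$$\beta_e(f)=L^e\,f(Ex_1/L,\dots,Ex_n/L)\in S_e.$$
For $F\in S_D$ and $\alpha\in T_D$, let $b_\alpha(F)$ be the coefficient of
$x_0^{D-|\alpha|}x_1^{\alpha_1}\cdots x_n^{\alpha_n}$ in $F$, divided by its
coefficient in $L^D$. If $(\,\cdot\,)_j$ denotes the falling factorial, then
$$b_\alpha\bigl(\beta_D(u^\nu)\bigr)
=E^{|\nu|}\,\frac{(\alpha_1)_{\nu_1}\cdots(\alpha_n)_{\nu_n}}{(D)_{|\nu|}}.$$
This number lies in $[0,E^{|\nu|}]$. For fixed $\nu$ it differs from
$(E\alpha/D)^\nu$ by $O(1/D)$, uniformly in $\alpha$. Consider the Banach algebra
of power series $\sum f_\nu u^\nu$ with norm $\sum|f_\nu|E^{|\nu|}$. It follows
that, if polynomials $f_k$ of degree at most $D$ converge to $f$ in this algebra,
then
\begin{equation}\label{bernstein}
\max_{\alpha\in T_D}\bigl|b_\alpha(\beta_D(f_k))-f(E\alpha/D)\bigr|
\longrightarrow0.
\end{equation}

Let $m=\lfloor D/E\rfloor$, and define $\varphi_k:\Pol^s\to\C^{T_E}$ by
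$$\varphi_k(q_1,\dots,q_s)(a)
=\sum_{l=1}^s b_{ma}\bigl(\beta_d(1+q_l/k)^k\bigr).$$
Here $\beta_d(1+q/k)^k=\beta_D\bigl((1+q/k)^k\bigr)$. The holomorphic maps
$\varphi_k$ are locally uniformly bounded, so by \eqref{bernstein} they converge
locally uniformly to the map $(q_l)\mapsto\sum e^{q_l}|_{T_E}$. By Lemma
\ref{exponential} and Remark \ref{stable}, there are zeros $p^{(k)}$ of
$\varphi_k$ tending to $p$. Put $g_l=\beta_d\bigl(1+p^{(k)}_l/k\bigr)$, and let
$\mu_m^n$ act on forms by rescaling $x_1,\dots,x_n$. For large $k$ we have
$m(E+1)>D$, so the points of $T_D$ divisible by $m$ are exactly those of $mT_E$.
Hence
\begin{equation}\label{null}
\sum_{\zeta\in\mu_m^n}\ \sum_{l=1}^s(\zeta\cdot g_l)^k=0.
\end{equation}

Next we bound the codimension in $S_D$ of
$J=\sum_{\zeta,l}(\zeta\cdot g_l)^{k-1}S_d$. As $J$ is stable under $\mu_m^n$, it
is the direct sum of its projections to the residue classes of exponents modulo
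$m$. For $c$ with $0\le c_j<m$, the corresponding projection is identified with
the image of the linear map on $\Pol^s$ given by
\begin{equation}\label{block}
(q_1,\dots,q_s)\longmapsto
\Bigl(b_{c+ma}\Bigl(\sum_l g_l^{k-1}\beta_d(q_l)\Bigr)\Bigr)_a,
\end{equation}
where $a$ runs over the points of $T_E$ with $c+ma\in T_D$. Compare this with the
maps $A(\gamma):\Pol^s\to\C^{T_E}$, for $\gamma\in[0,1]^n$, given by
$$(q_1,\dots,q_s)\longmapsto
\Bigl(\sum_l q_l(\gamma+a)\,e^{p_l(\gamma+a)}\Bigr)_{a\in T_E}.$$
By \eqref{bernstein}, the rows of \eqref{block} differ from the corresponding
rows of $A(c/m)$ by $o(1)$, uniformly in $c$.

The map $A(0)$ is surjective, and $A(\gamma)$ depends analytically on $\gamma$.
So the set $Z\subset[0,1]^n$ where $A(\gamma)$ is not surjective is compact and
has measure zero. Outside any open neighborhood of $Z$ the least singular value
of $A(\gamma)$ is bounded below. Therefore, for large $k$, the map \eqref{block}
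is surjective whenever $c/m$ lies outside that neighborhood. Shrinking the
neighborhood, we see that \eqref{block} is surjective for all but $o(m^n)$
classes $c$. Each class has at most $|T_E|$ elements, so $J$ has codimension
$o(k^n)$.

Finally, the forms $h^k$ with $h\in S_d$ span $S_D$, since they include the
$D$-th powers of linear forms. So we can make \eqref{null} regular by adding
$o(k^n)$ pairs of summands $h^k$, $-h^k$. The resulting regular decomposition of
$0$ has $sm^n+o(k^n)$ summands, and Remark \ref{open} gives \eqref{goal}.
\end{proof}

\end{document}
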